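# A short proof of the fixation theorem for a homogamy allele

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coron, Costa, Laroche, Leman and Smadi determined the probability and the time of fixation of an allele for homogamy in a two-locus birth-and-death model. We give a short, self-contained proof of their theorem, using only Dynkin's formula, Doob's inequality and Gronwall's lemma. In suitable coordinates the dynamics has an explicit invariant region, in which the log-odds of the mutant allele grows at least at its initial rate. One martingale estimate then controls the whole sweep. The proof also covers the critical case.

## 1. The model and the theorem

Individuals have one of four genotypes $AP,Ap,aP,ap$. Write $\mathbf N=(x,u,y,v)$ for their numbers, in this order, and put
$$P=x+y,\qquad p=u+v,\qquad n=P+p,\qquad \mathbf Z=\mathbf N/K .$$
Thus $P$ counts mutants and $p$ counts residents. The parameters satisfy $b>d\ge0$, $c>0$, $\beta_1\ge0$ and $0\le\beta_2\le1$, and we let $K\to\infty$.

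Each individual dies at rate $d+cn/K$. With $\kappa=(2-\beta_2)/4$, the four genotypes are born at rates
$$
\begin{aligned}
b_{AP}&=\tfrac bn\big[(1+\beta_1)x^2+(1-\beta_2)xy+(1+\tfrac{\beta_1}2)xu+\kappa(xv+yu)\big],\\
b_{aP}&=\tfrac bn\big[(1+\beta_1)y^2+(1-\beta_2)xy+(1+\tfrac{\beta_1}2)yv+\kappa(xv+yu)\big],\\
b_{Ap}&=\tfrac bn\big[u^2+uv+(1+\tfrac{\beta_1}2)xu+\kappa(xv+yu)\big],\\
b_{ap}&=\tfrac bn\big[v^2+uv+(1+\tfrac{\beta_1}2)yv+\kappa(xv+yu)\big].
\end{aligned}\tag{1}
$$
These are the rates (2.2) of [1], with terms collected. The total birth rate is $O(n)$, so there is no explosion. The sets $\{P=0\}$ and $\{p=0\}$ are absorbing.

Fix $\rho_A\in(1/2,1]$ and put $\rho_a=1-\rho_A$. Define
$$z_0=\frac{b-d}c,\qquad z_1=\frac{b(1+\beta_1)-d}c,\qquad \mathbf z_0=z_0\,(0,\rho_A,0,\rho_a),\qquad \mathbf z_1=(z_1,0,0,0).$$
Let $T_0$ be the first time at which $P=0$. Let $T_{S_\mu}$ be the first time at which $\mathbf Z$ lies in $S_\mu=[z_1-\mu,z_1+\mu]\times\{0\}^3$.

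Let $\bar{\mathbf N}=(\bar x,\bar y)$ be the following branching process with types $A$ and $a$. An individual of type $i$ dies at rate $b$. It gives birth to its own type $i$ and to the other type $j$ at the respective rates
$$\bar\beta_{ii}=b\big[(1+\tfrac{\beta_1}2)\rho_i+\kappa\rho_j\big],\qquad \bar\beta_{ij}=b\kappa\rho_j .$$
Let $\lambda$ be the largest eigenvalue of $J=(\bar\beta_{ij})-bI$; it is written $b\tilde\lambda$ in [1]. Start $\bar{\mathbf N}$ from one individual of type $\alpha\in\{A,a\}$, and let $q_\alpha$ be its extinction probability.

Convergence in probability requires a common probability space, and we use the standard one. Take eight independent Poisson measures of unit intensity on $\mathbb R_+^2$, one for each kind of jump, independent of the initial states. An atom $(t,s)$ triggers its jump when $s$ is at most the rate of that jump at time $t-$. The same measures are used for every $K$, and the four that drive $(x,y)$ also drive $\bar{\mathbf N}$.

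**Theorem.** *Suppose that at time $0$ there is exactly one mutant, of genotype $\alpha P$, and that $\mathbf Z(0)\to\mathbf z_0$ in probability. Let $B$ be the indicator of survival of $\bar{\mathbf N}$, a Bernoulli variable with parameter $1-q_\alpha$. Then for every $\mu\in(0,z_1)$, in probability,*
$$\Big(\frac{T_{S_\mu}\wedge T_0}{\ln K},\ \mathbf 1_{\{T_{S_\mu}<T_0\}}\Big)\longrightarrow B\cdot\Big(\frac1\lambda+\frac2{b\beta_1},\ 1\Big)$$
*and*
$$\mathbf 1_{\{T_0<T_{S_\mu}\}}\,\|\mathbf Z(T_0)-\mathbf z_0\|_1\longrightarrow0 .$$

We shall see that $\lambda>0$ forces $\beta_1>0$. If $\lambda\le0$, then $B=0$ almost surely, and the first limit is read as $(0,0)$.

### Previous work

For $\lambda\ne0$ this is Theorem 1 of Coron, Costa, Laroche, Leman and Smadi [1]. Theirs is the only proof I know. It follows the three-phase scheme of Champagnat [2], and Blath and Tóbiás [4] later adapted it to a dormancy model.

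Barbour, Hamza, Kaspi and Klebaner [5] and Bansaye, Erny and Méléard [6] give sharper descriptions of the initial escape of an invading population. Their results do not determine the outcome or the total duration of the sweep in the present model.

### What is new

The contribution is the proof. Its key point is that, in the coordinates of Section 2, the mean-field flow preserves an explicit region on which $\ln(P/p)$ grows at rate at least $\lambda$. This makes $\int(1/P+1/p)\,dt$ small over the whole sweep, and that integral controls all the noise. The table shows what is replaced.

| Task | In [1] | Here |
|---|---|---|
| Invasion probability | Two perturbed branching processes; continuity of extinction probabilities | Exact coupling on a bounded time interval |
| Residents while mutants are rare | Freidlin–Wentzell exit estimates; a separate martingale and Lyapunov argument | The single estimate (10) |
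| Composition of the mutants | A separate analysis between sizes $\varepsilon K$ and $\sqrt\varepsilon K$ | One drift inequality, (4) |
| Macroscopic phase | Fluid limit; two auxiliary functionals; classification of boundary equilibria | The invariant region |
| Final extinction | Extinction-time asymptotics for a three-type branching process; an argument from [3] | Two first-moment bounds |

No lemma of [1] and no limit theorem for branching processes is used. The cases $\lambda=0$ and $\rho_A=1$ (where $J$ is reducible) need no separate treatment.

Several of the ideas are borrowed:

- Allele frequencies within each genetic background are the classical coordinates for hitch-hiking [7]. They are also used in the first phase of [1].
- Splitting well-chosen coordinates into drift and martingale is the method surveyed in [8].
- Exact initial coupling with a branching process is classical; see [9].
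- The principle that deterministic approximation is valid as soon as the number of mutants diverges appears in [6].
- Lemma 3(iii) is a weak form of the Kesten–Stigum theorem [10], which we prove directly.

## 2. Coordinates

Rescaling time by $b$, **we assume $b=1$**. Then $d+cz_0=1$ and $d+cz_1=1+\beta_1$. Write $L=\ln K$. Constants $C$, and those implied by $O(\cdot)$, depend only on the parameters.

Put
$$\delta=\frac{\beta_1-\beta_2}4,\qquad \sigma=\frac{\beta_1+\beta_2}4,\qquad G(m,r)=\kappa(r-m)+\sigma r(1-m^2).$$
Our coordinates are
$$\ell=\ln\frac Pp,\qquad m=\frac{x-y}P,\qquad r=\frac{u-v}p,\qquad z=\frac nK .$$
So $m$ and $r$ lie in $[-1,1]$ and measure the excess of allele $A$ among mutants and among residents. We also write $f=P/n=e^\ell/(1+e^\ell)$, and $w=n^{-1}\sum_i b_i$ for the mean birth rate.

For a smooth function $\phi$ of the state, let
$$D\phi=\sum_i\big(b_i-(d+cz)N_i\big)\,\partial_i\phi$$
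be its derivative along the mean-field flow.

**Lemma 1.** *When $P,p>0$,*
$$
\begin{aligned}
D\ell&=\delta+\sigma mr+2\sigma fm(m-r),\\
Dm&=(1-f)\,G(m,r)+2\sigma fm(1-m^2),\\
Dr&=f\,G(r,m),\\
Dz&=z(w-d-cz),\qquad w=1+2f\big[\delta+\sigma m\,(fm+(1-f)r)\big].
\end{aligned}\tag{2}
$$

*Proof.* Substitute $x,y=P(1\pm m)/2$ and $u,v=p(1\pm r)/2$ in (1). Using $1+\beta_1/2=2(\kappa+\sigma)$ and $2\kappa+\sigma=1+\delta$, we get
$$
\begin{aligned}
w_P:=(b_{AP}+b_{aP})/P&=1+2f(\delta+\sigma m^2)+(1-f)(\delta+\sigma mr),\\
w_p:=(b_{Ap}+b_{ap})/p&=1+f(\delta+\sigma mr),\\
s_P:=(b_{AP}-b_{aP})/P&=(1+\beta_1)fm+(1-f)(\kappa+\sigma)(m+r),\\
s_p:=(b_{Ap}-b_{ap})/p&=(1-f)r+f(\kappa+\sigma)(m+r).
\end{aligned}\tag{3}
$$
The death terms cancel in ratios. Hence $D\ell=w_P-w_p$, $Dm=s_P-mw_P$ and $Dr=s_p-rw_p$, while $w=fw_P+(1-f)w_p$. Now use $\beta_1=2(\delta+\sigma)$ and the identity
$$(\kappa+\sigma)(m+r)-m(1+\delta+\sigma mr)=G(m,r).\qquad\square$$

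Let $\mathcal A$ be the generator of $\mathbf N$. Let $\Gamma\phi$ be the sum, over the eight jumps, of the rate times the squared increment of $\phi$. Put $H=1/P+1/p$.

**Lemma 2.** *If $P,p\ge2$ and $z\le2z_1$, then $|\mathcal A\phi-D\phi|+\Gamma\phi\le CH$ for each $\phi\in\{\ell,m,r,z\}$.*

*Proof.* Jumps of $x$ or $y$ have total rate $O(P)$. Along such a jump, the first and second derivatives of $\phi$ are $O(1/P)$ and $O(1/P^2)$. The same holds for $u$ and $v$, with $p$ in place of $P$. Apply Taylor's formula. $\square$

### The invasion rate

Put $r_0=2\rho_A-1\in(0,1]$. Since $G(r_0,r_0)\ge0\ge G(1,r_0)$, there is $m_*\in[r_0,1]$ with $G(m_*,r_0)=0$. Factoring out this root gives, for $m\in[-1,1]$,
$$G(m,r_0)=(m_*-m)\,k(m),\qquad k(m)=\kappa+\sigma r_0(m+m_*)\ge\kappa/2. \tag{4}$$
The last bound holds because $k(m)\ge k(-1)=G(-1,r_0)/(1+m_*)=\kappa(1+r_0)/(1+m_*)$.

The birth rates of $\bar{\mathbf N}$ satisfy the first and third lines of (3) with $f=0$ and $r=r_0$, and its individuals die at rate $1$. So the mean of the column vector $(\bar x+\bar y,\ \bar x-\bar y)$ solves the linear differential equation with matrix
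$$\begin{pmatrix}\delta&\sigma r_0\\(\kappa+\sigma)r_0&\delta-\kappa\end{pmatrix},$$
which therefore has the same eigenvalues as $J$.

The equation $G(m_*,r_0)=0$ says that $(1,m_*)$ is an eigenvector with eigenvalue $\delta+\sigma m_*r_0$. By the trace, the other eigenvalue is $\delta-\kappa-\sigma m_*r_0$, which is strictly smaller. Thus
$$\lambda=\delta+\sigma m_*r_0\le\delta+\sigma=\beta_1/2. \tag{5}$$
In particular, $\lambda>0$ implies $\beta_1>0$ and $\sigma>0$.

The invariant region will be $\{m\ge r\ge r_0,\ m\ge m_*\}$. By (2) and (5), $D\ell\ge\lambda$ there.

## 3. The first mutants

Write $\bar P=\bar x+\bar y$ and $\bar m=(\bar x-\bar y)/\bar P$.

**Lemma 3.**

*(i) $\mathbb E\bar P(t)\le Ce^{\lambda t}$.*

*(ii) Almost surely on $\{B=1\}$, $\bar P(t)\to\infty$. If $\lambda\le0$, then $B=0$ almost surely.*

*(iii) $\mathbb E\big[(\bar m(t)-m_*)^2;\ \bar P(t)>0\big]\to0$ as $t\to\infty$.*

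*Proof.* (i) The matrix above has distinct real eigenvalues, of which $\lambda$ is the larger.

(ii) Every nonzero state leads to the absorbing state $0$, and so is transient. This gives the first claim. The second follows from (i) and Fatou's lemma.

(iii) Let $\psi=(\bar m-m_*)^2$, with $\psi=0$ at the state $0$. By Taylor's formula as in Lemma 2, and by (4), the generator of $\bar{\mathbf N}$ maps $\psi$ to
$$2(\bar m-m_*)\,G(\bar m,r_0)+O(1/\bar P)\le-\kappa\psi+C/\bar P$$
when $\bar P\ge2$. The same upper bound is trivial when $\bar P=1$. Hence
$$\tfrac{d}{dt}\mathbb E\psi\le-\kappa\,\mathbb E\psi+C\,\mathbb E\big[1/\bar P;\ \bar P>0\big].$$
The last term tends to $0$ by (ii) and dominated convergence. Therefore $\mathbb E\psi\to0$. $\square$

**Lemma 4.** *Under the hypotheses of the theorem, there are deterministic times $t_K\to\infty$, with $t_K=o(L)$, such that with probability tending to $1$,*
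$$(x,y)=\bar{\mathbf N}\quad\text{and}\quad\|\mathbf Z-\mathbf z_0\|_1\le1/t_K\qquad\text{throughout }[0,t_K].$$

*Proof.* Fix $T>0$ and $\varepsilon\in(0,z_0/2)$. Let $\zeta$ be the first time at which $\|\mathbf Z-\mathbf z_0\|_1>\varepsilon$.

The drift of $\mathbf Z$ is a function of $\mathbf Z$ alone. It vanishes at $\mathbf z_0$ and is Lipschitz within distance $z_0/2$ of that point. The martingale part $M$ of $\mathbf Z$, stopped at $T\wedge\zeta$, has second moment $O(T/K)$. By Gronwall's lemma and Doob's inequality,
$$\sup_{t\le T\wedge\zeta}\|\mathbf Z(t)-\mathbf z_0\|_1\le e^{CT}\Big(\|\mathbf Z(0)-\mathbf z_0\|_1+\sup_{t\le T\wedge\zeta}\|M(t)\|_1\Big)\longrightarrow0$$
in probability. So $\mathbb P(\zeta\le T)\to0$.

Before $\zeta$, and while $(x,y)=\bar{\mathbf N}$, the jump rates of these two processes differ by at most $C\varepsilon\bar P$, by (1). The probability that they separate by time $T\wedge\zeta$ is therefore at most $C\varepsilon\int_0^T\mathbb E\bar P(t)\,dt$.

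Let $K\to\infty$ and then $\varepsilon\to0$. This proves the assertion with any fixed $T$ in place of $t_K$. It therefore holds if $t_K\to\infty$ slowly enough. $\square$

## 4. The sweep

We need one deterministic fact: a small perturbation cannot push a path far against its drift.

**Lemma 5.** *Let $\xi(t)=\xi(0)+\int_0^tg+e(t)$ on $[0,\tau]$, with $g$ integrable and $|e|\le\eta$. Let $0\le s\le t\le\tau$, $h\in\mathbb R$ and $\gamma\ge0$. Suppose that $g\ge\gamma$ at all times in $[s,t)$ at which $\xi<h$. Then*
$$\xi(t)\ge\min\{h,\ \xi(s)+\gamma(t-s)\}-2\eta .$$

*Proof.* The function $\tilde\xi=\xi-e$ is absolutely continuous. On $[s,t)$, its derivative is at least $\gamma$ almost everywhere on the set where $\tilde\xi<h-\eta$. So it rises at speed at least $\gamma$ while it is below $h-\eta$, and it cannot cross that level downwards. Hence $\tilde\xi(t)\ge\min\{h-\eta,\ \tilde\xi(s)+\gamma(t-s)\}$. $\square$

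Applied to $-\xi$, the lemma gives upper bounds. We use it with $\gamma=0$ unless stated otherwise.

**Proposition 6.** *Let $\lambda>0$, and put $\theta_*=1/\lambda+2/\beta_1$. Suppose that the initial states are deterministic and satisfy*
$$P(0)\to\infty,\qquad \ln P(0)=o(L),\qquad (m,r,z)(0)\to(m_*,r_0,z_0). \tag{6}$$
*Then for each $\theta\in(1/\lambda,\theta_*)$, we have $\mathbb P(p(\theta L)>0)\to1$, and $\mathbf Z(\theta L)\to\mathbf z_1$ in probability.*

*Proof.* Throughout, $K$ is large. By (6), $p(0)\sim z_0K$ and $\ell(0)=-L+o(L)$. Let $\tau$ be the first time at which one of the following conditions fails:
$$m,r>r_0/2,\qquad z_0/2<z<2z_1,\qquad \ell(t)>\ell(0)-1+\lambda t/2, \tag{7}$$
$$\ell(t)<L-\sqrt L. \tag{8}$$
All of them hold at time $0$. The two bounds on $\ell$ give $\tau\le CL$.

**Step 1: the noise is small up to $\tau$.** For $t<\tau$,
$$H=\frac{2+e^{\ell}+e^{-\ell}}{Kz}\le C\Big(e^{-\sqrt L}+\frac{e^{-\lambda t/2}}{P(0)}\Big).$$
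So $P,p\ge2$ before $\tau$, and $P,p\ge1$ at $\tau$. Moreover,
$$\int_0^\tau H\,dt\le\varepsilon_K:=C\big(Le^{-\sqrt L}+1/P(0)\big)\longrightarrow0. \tag{9}$$

Let $\phi\in\{\ell,m,r,z\}$. The process $\phi(t)-\phi(0)-\int_0^t\mathcal A\phi$, stopped at $\tau$, is a martingale whose terminal second moment is $\mathbb E\int_0^\tau\Gamma\phi$. By Lemma 2 and (9), both this moment and $\int_0^\tau|\mathcal A\phi-D\phi|$ are at most $C\varepsilon_K$. By Doob's inequality, with probability tending to $1$,
$$\sup_{t\le\tau}\Big|\phi(t)-\phi(0)-\int_0^tD\phi\Big|\le\varepsilon_K^{1/4}\qquad\text{for all }\phi\in\{\ell,m,r,z\}. \tag{10}$$

The rest of the proof is deterministic. We work on the event (10), where Lemma 5 applies with $\eta=2\varepsilon_K^{1/4}$ to each coordinate and to $m-r$. Every $o(\cdot)$ below is uniform in time and over this event.

**Step 2: the invariant region.** On $[0,\tau]$ we prove four bounds in turn.

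(a) $m\ge r-o(1)$.

If $0<m<r$, then $G(m,r)\ge0$ and $G(r,m)\le\sigma m(1-m^2)$, so $D(m-r)\ge0$ by (2). Initially, $m-r\to m_*-r_0\ge0$. Apply Lemma 5 with $h=0$.

(b) $r\ge r_0-o(1)$.

Fix $h<1$. When $r<h$, (a) and (7) give $G(r,m)\ge\sigma r_0(1-h)/2-o(1)$. So there is a constant $\gamma_h>0$ such that, before $\tau$,
$$Dr\ge\gamma_hf\quad\text{whenever } r<h. \tag{11}$$
Lemma 5 gives $r\ge\min\{h,r_0\}-o(1)$, and $h<1$ was arbitrary.

(c) $m\ge m_*-o(1)$.

The function $G$ is increasing and Lipschitz in its second argument, so (b) gives $G(m,r)\ge G(m,r_0)-o(1)$. Fix $h<m_*$. By (2) and (4), $Dm\ge0$ whenever $0<m<h$. Apply Lemma 5 and let $h\uparrow m_*$.

(d) $D\ell\ge\lambda-o(1)$ and $z_0-o(1)\le z\le z_1+o(1)$.

Insert (a)–(c) in (2) and use (5). This gives the first bound, and also $1\le w\le1+\beta_1$. Hence $Dz\ge0$ when $z<z_0$, and $Dz\le0$ when $z>z_1$. Apply Lemma 5.

By (b)–(d) and (10), the conditions (7) still hold at time $\tau$. By right-continuity, some condition fails at $\tau$, so it must be (8):
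$$\ell(\tau)\ge L-\sqrt L. \tag{12}$$

**Step 3: while mutants are rare, $\ell$ has slope $\lambda$.** Let $t_1\le\tau$ be the first time at which $\ell\ge-\sqrt L$. The jumps of $\ell$ are at most $\ln2$ in size, so $\ell(t_1)=-\sqrt L+O(1)$.

Before $t_1$ we have $f\le e^{-\sqrt L}$. Thus $\int_0^{t_1}|Dr|\le CLe^{-\sqrt L}$, and so $r=r_0+o(1)$ and $Dm=G(m,r_0)+o(1)$ on $[0,t_1)$. For any fixed $h>m_*$, (4) shows that this drift is negative whenever $m>h$. Lemma 5 and (c) give $m=m_*+o(1)$. Therefore $D\ell=\lambda+o(1)$ on $[0,t_1)$.

Since $\ell(t_1)-\ell(0)=L+o(L)$, we conclude that
$$t_1=L/\lambda+o(L).$$

**Step 4: shortly afterwards, $\ell$ has slope $\beta_1/2$.** Put $\Delta=3\sqrt L/\lambda$ and $t_2=t_1+3\Delta$. Since $D\ell$ is bounded, $\ell=O(\sqrt L)$ on $[t_1,t_2\wedge\tau]$. So $t_2<\tau$ by (12). The coordinates now settle one after another.

- On $[t_1+\Delta,\tau]$, (d) gives $\ell\ge\sqrt L$, so $f=1-o(1)$.
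- On $[t_1+2\Delta,\tau]$, we have $r=1-o(1)$, by (11) and Lemma 5 with $s=t_1+\Delta$, $\gamma=\gamma_h/2$ and $h<1$ arbitrary. By (a), also $m=1-o(1)$. Hence, by (2),
$$D\ell=\beta_1/2+o(1),\qquad Dz=z\big(c(z_1-z)+o(1)\big).$$
- For fixed $h<z_1$, this last drift exceeds a positive constant $\gamma$ whenever $z<h$. Lemma 5 with $s=t_1+2\Delta$, together with (d), gives $z=z_1+o(1)$ on $[t_2,\tau]$.

So $\mathbf Z=\mathbf z_1+o(1)$ and $p>0$ throughout $[t_2,\tau]$. On this interval $\ell$ rises by at least $L-O(\sqrt L)$, with drift $\beta_1/2+o(1)$. Therefore
$$t_2=L/\lambda+o(L),\qquad \tau-t_2\ge2L/\beta_1-o(L).$$
It follows that $\theta L\in[t_2,\tau]$ for large $K$, which proves the proposition. $\square$

## 5. The last residents

Proposition 6 already shows that fixation takes time at least $(\theta_*-o(1))L$. Only an upper bound remains, and first moments suffice for it.

**Proposition 7.** *Let $\beta_1>0$. Suppose that the initial states are deterministic and $\mathbf Z(0)\to\mathbf z_1$. Then $\mathbb P(T_{S_\mu}\le\theta L)\to1$ for all $\theta>2/\beta_1$ and $\mu>0$.*

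*Proof.* Let $W=u+y+2v$, the total number of copies of the alleles $a$ and $p$. Put
$$\Phi=W/K+(z-z_1)^2.$$
Fix $0<\varepsilon<\min\{1,\mu,z_1/2\}$, and let $\zeta$ be the first time at which $\Phi\ge\varepsilon^2$.

Before $\zeta$, each individual dies at rate $1+\beta_1+O(\varepsilon)$. Also, (1) and $4\kappa\le2$ give
$$b_{Ap}+b_{aP}+2b_{ap}=\frac xn\Big[(1+\tfrac{\beta_1}2)u+(1-\beta_2)y+4\kappa v\Big]+O\Big(\frac{W^2}n\Big)\le\big(1+\tfrac{\beta_1}2+C\varepsilon\big)W .$$
Again by (1), $w=1+\beta_1+O(W/K)$. Thus, before $\zeta$,
$$\mathcal AW\le-\gamma W,\qquad\text{where }\gamma=\beta_1/2-C\varepsilon,$$
and
$$\mathcal A(z-z_1)^2=2z(z-z_1)\big[c(z_1-z)+O(W/K)\big]+O(1/K)\le C\varepsilon W/K+C/K .$$

Choose $\varepsilon$ so small that $\gamma\theta>1$ and $\gamma\ge C\varepsilon$. Then $\mathcal A\Phi\le C/K$ before $\zeta$. Dynkin's formula, applied to $\Phi$ and to $e^{\gamma t}W$, gives
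$$\varepsilon^2\,\mathbb P(\zeta\le\theta L)\le\Phi(0)+C\theta L/K\longrightarrow0,$$
$$\mathbb P\big(\zeta>\theta L,\ W(\theta L)\ge1\big)\le W(0)\,e^{-\gamma\theta L}=o(K^{1-\gamma\theta})\longrightarrow0 .$$
Outside these two events, $\mathbf Z(\theta L)\in S_\mu$. $\square$

## 6. Proof of the theorem

Propositions 6 and 7 extend to random initial states that satisfy their hypotheses in probability. To see this, condition on the initial state, pass to almost surely convergent subsequences, and use dominated convergence.

Together they show that, if $\lambda>0$ and (6) holds in probability, then
$$T_{S_\mu}/L\longrightarrow\theta_*\quad\text{in probability.} \tag{13}$$
For the lower bound, $p(\theta L)>0$ implies $T_{S_\mu}>\theta L$, because $\{p=0\}$ is absorbing; take $\theta$ close to $\theta_*$ in Proposition 6. For the upper bound, take $\theta$ close to $1/\lambda$ in Proposition 6, and apply Proposition 7 from time $\theta L$ by the Markov property.

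Now start from one mutant, and let $t_K$ be as in Lemma 4. With probability tending to $1$ we have $p>0$ on $[0,t_K]$, and hence $T_{S_\mu}>t_K$.

**On $\{B=0\}$.** The extinction time of $\bar{\mathbf N}$ is finite and does not depend on $K$. By Lemma 4, outside an event of vanishing probability,
$$T_0\le t_K<T_{S_\mu}\qquad\text{and}\qquad\|\mathbf Z(T_0)-\mathbf z_0\|_1\le1/t_K .$$
Since $t_K\to\infty$ and $t_K=o(L)$, both assertions of the theorem hold on $\{B=0\}$.

**On $\{B=1\}$.** We may assume that this event has positive probability. Then $\lambda>0$ by Lemma 3(ii). The event $E_K=\{\bar P(t_K)>0\}$ is determined at time $t_K$, and its indicator tends to $B$ almost surely.

Conditionally on $E_K$, the state $\mathbf N(t_K)$ satisfies (6) in probability. Indeed:

- Lemma 4 gives $(r,z)(t_K)\to(r_0,z_0)$, and lets us replace $(x,y)$ by $\bar{\mathbf N}$ at time $t_K$.
- Lemma 3(ii) and (iii) give $P(t_K)\to\infty$ and $m(t_K)\to m_*$.
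- Lemma 3(i), Markov's inequality and $t_K=o(L)$ give $\ln P(t_K)=o(L)$.

By the Markov property at $t_K$ and (13), $T_{S_\mu}/L\to1/\lambda+2/\beta_1$ in probability on $\{B=1\}$.

Finally, $T_{S_\mu}<\infty$ implies $T_{S_\mu}<T_0$, because $\mu<z_1$ and $\{P=0\}$ is absorbing. So both assertions hold on $\{B=1\}$ as well. Undoing the time change turns the constant into $1/\lambda+2/(b\beta_1)$. $\blacksquare$
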